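# A short proof of the strong height gap theorem for PGL₂

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belolipetsky and Hurtado bounded the normalized height of a Zariski dense subset of an arithmetic lattice in PGL₂(ℝ)ᵃ × PGL₂(ℂ)ᵇ from below in terms of the covolume. We give a short proof based on Fricke's trace identity, Hadamard's inequality and Cramer's rule. It does not use almost laws, Bruhat–Tits trees or Breuillard's height gap theorem. We also show that the exponent of the degree in the bound is optimal, which answers a question of theirs.

## 1. Introduction

Let $G=\mathrm{PGL}_2(\mathbb R)^a\times \mathrm{PGL}_2(\mathbb C)^b$, $a+b\ge1$, with a fixed Haar measure. For a finite set $F$ of matrices over a number field $K$, put
$$h(F)=\max_{g\in F}\frac1{[K:\mathbb Q]}\sum_v n_v\log^+\|g\|_v,\qquad \hat h(F)=\lim_{m\to\infty}\frac{h(F^m)}m ,$$
where $n_v$ is the local degree and $\|\cdot\|_v$ is the operator norm. Elements of $\mathrm{PGL}_2$ are viewed as matrices through the adjoint representation. The proof of the theorem works equally well for lifts to $\mathrm{GL}_2$.

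**Theorem** (Belolipetsky–Hurtado [BH, Theorem 1.1]). *There is $c_G>0$ with the following property. Let $\Gamma\subset G$ be an arithmetic lattice defined over a field $k$ of degree $d$, and let $\Gamma_1\supset\Gamma$ be a congruence lattice, for example a maximal one. If a finite set $F\subset\Gamma$ generates a subgroup that is Zariski dense in $G$ over $\mathbb R$, then*
$$\hat h(F)>c_G\max\Big(\frac{\log\operatorname{covol}(\Gamma_1)}{d^2},\,1\Big).$$

**Previous work.** The bound $\hat h(F)>c$ is a case of Breuillard's height gap theorem [Br]. Chen, Hurtado and Lee [CHL] reproved that theorem using Thom's almost laws [Th] and the Eskin–Mozes–Oh escape from subvarieties [EMO].

The only proof of the covolume bound that I know is the one in [BH]. It uses the same two tools to find a generic element, and estimates the discriminant of the field generated by its eigenvalue. It then applies Borel's volume formula, his classification of maximal lattices, and the action on Bruhat–Tits trees. That argument is written for maximal lattices and their principal congruence subgroups [BH, §4.5].

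**What is new.** We keep the general plan of [CHL, BH]: find an algebraic integer that is small at the compact places, and then bound the terms of the volume formula. Sections 2–4 replace the whole argument of [BH], for all $a,b$ at once.

- Almost laws are replaced by one explicit polynomial in traces (Lemma 2).
- Escape from subvarieties is replaced by a dimension count (Lemma 1).
- The discriminant estimate takes one line, and no extension of $k$ is analysed.
- Trees and the classification of maximal lattices are replaced by Cramer's rule for the basis $1,x,y,xy$ of the quaternion algebra.

Apart from basic facts on arithmetic lattices and number fields, these sections quote only the volume formula for a maximal order.

The last two sections have no counterpart in [BH]. The theorem allows any congruence lattice, and such a lattice need not be principal. Section 5 proves the index bound needed in that generality, using classical results on finite and $p$-adic groups. Section 6 shows that $d^2$ is optimal.

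## 2. Short elements

Constants in $O(\cdot)$ and $\ll$, and the word *bounded*, depend only on $G$. Put
$$L=1+d\,\hat h(F).$$
We shall prove
$$\hat h(F)\gg1\qquad\text{and}\qquad \log\operatorname{covol}(\Gamma_1)\le O(dL).\tag{1}$$
The first bound gives $L\ll d\,\hat h(F)$, so (1) implies the theorem.

**Set-up** (see [Bo, MR]). Let $\mathfrak o$ be the ring of integers of $k$, let $\Delta_k$ be its absolute discriminant, and write $N=N_{k/\mathbb Q}$. Let $A$ be the quaternion algebra over $k$ that defines $\Gamma$, so that $\Gamma_1\subset A^\times/k^\times$. We write $\operatorname{tr}$ and $\det$ for the reduced trace and norm. A superscript $1$ denotes the elements of norm one.

There are $n=a+2b$ embeddings $\sigma_1,\dots,\sigma_n:k\to\mathbb C$ at which $A$ splits. They embed $A^1$ in $\mathrm{SL}_2(\mathbb C)^n$ and $\Gamma_1$ in $\mathrm{PGL}_2(\mathbb C)^n$. The latter is the complexification of $G$, so $\langle F\rangle$ is Zariski dense in it. We call the other $d-n$ embeddings *compact*. They send traces of elements of $A^1$ into $[-2,2]$.

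Let $\Lambda$ be the preimage of $\Gamma_1$ in $A^1$. It is commensurable with the norm-one group of an order, so $\mathfrak o[\Lambda]$ is an order. Fix a maximal order $\mathcal O\supset\Lambda$. That $\Gamma_1$ is a *congruence* lattice means that $\Lambda\supset\mathcal O^1\cap(1+m\mathcal O)$ for some integer $m\geq1$.

For $g\in\Gamma_1$, let $\mu(g)$ be the ratio of its two eigenvalues. An eigenvalue of a matrix in $F^m$ has Weil height at most $m\hat h(F)$, as one sees by taking powers. Hence
$$h(\mu(g))\le 2m\,\hat h(F)\qquad(g\in F^m).\tag{2}$$
This is the only property of $\hat h$ needed for the theorem.

Put $s(g)=g^2/\det g$. This defines a dominant map $\mathrm{PGL}_2\to \mathrm{SL}_2$. It sends $\Gamma_1$ into $\Lambda$, and $\operatorname{tr}s(g)=\mu(g)+\mu(g)^{-1}$. Write $F^{\le m}=\{1\}\cup F\cup\dots\cup F^m$. The next lemma is a standard linearization of the escape lemma of [EMO].

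**Lemma 1.** *Let $\phi$ be a nonzero polynomial function on $(\mathrm{SL}_2(\mathbb C)^n)^r$. Then $\phi(s(g_1),\dots,s(g_r))\ne0$ for some $g_i\in F^{\le m}$, where $m$ depends only on $n$ and $\deg\phi$.*

*Proof.* Treating one variable at a time, we may assume $r=1$. The nonzero function $\phi\circ s$ lies in a translation-invariant space $W$ of regular functions on $\mathrm{PGL}_2(\mathbb C)^n$, whose finite dimension $m$ depends only on $n$ and $\deg\phi$. Let $E_j\subset W^*$ be spanned by the evaluations at the points of $F^{\le j}$. Then $E_j=E_{j+1}$ for some $j\le m$. This $E_j$ is invariant under $F$, hence under $\langle F\rangle$. By density it equals $W^*$. ∎

Call an element of $\Lambda$ *short* if it is a product of boundedly many factors $s(g)^{\pm1}$, with $g\in F^{\le m}$ and $m$ bounded. Then
$$|\sigma_i(\operatorname{tr}x)|\le e^{O(L)}\qquad\text{for short }x.\tag{3}$$
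For products without inverses this follows from (2), since each $\mu(g)$ has degree at most $2d$. Inverses are removed by the identity $x^{-1}=\operatorname{tr}x-x$.

## 3. The gap and the field discriminant

For $x,y\in\mathrm{SL}_2$ put $\beta(x)=(\operatorname{tr}x)^2-4$ and $\gamma(x,y)=\operatorname{tr}[x,y]-2$, where $[x,y]=xyx^{-1}y^{-1}$. Fricke's identity can be written as
$$\gamma(x,y)+\tfrac14\beta(x)\beta(y)=\big(\operatorname{tr}xy-\tfrac12\operatorname{tr}x\operatorname{tr}y\big)^2.\tag{4}$$
If $x$ has eigenvalues $\lambda^{\pm1}$, put
$$V(x)=\prod_{0\le i<j\le6}\Big(\frac{\lambda^{j-i}-\lambda^{i-j}}{\lambda-\lambda^{-1}}\Big)^2,\qquad P(x,y)=\gamma(x,y)^{21}\,V(x)V(y).$$
Here $V(x)$ is a nonzero integer polynomial in $\operatorname{tr}x$.

**Lemma 2.** *If $x,y\in \mathrm{SL}_2(\mathbb C)$ and the traces of $x,\ y,\ xy,\ [x,y]$ lie in $[-2,2]$, then $|P(x,y)|\le(7/8)^{14}$.*

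*Proof.* We have $\gamma(x,y)\le0$, so (4) gives $|\gamma(x,y)|\le|\beta(x)\beta(y)|/4$. Since $|\lambda|=1$, Hadamard's inequality for the Vandermonde determinant gives
$$|\beta(x)^{21}V(x)|=\prod_{0\le i<j\le 6}|\lambda^{2j}-\lambda^{2i}|^2\le7^7 .$$
The same holds for $y$. Therefore $|P|\le7^{14}/4^{21}=(7/8)^{14}$. ∎

The inequality for $\gamma$ is familiar from the study of two-generator arithmetic groups [GMMR, MM]. This use of Vandermonde determinants goes back to Fekete.

By Lemma 1, choose short $x,y$ such that

- $P(x,y)\ne0$, and
- for each $z\in\{x,y,xy,[x,y]\}$, the $n$ numbers $\sigma_i(\operatorname{tr}z)^2$ are distinct.

**The gap.** The number $P=P(x,y)$ is a nonzero element of $\mathfrak o$. By (3) and Lemma 2,
$$1\le|N(P)|\le e^{O(L)}(7/8)^{14(d-n)}.$$
So there is a constant $C=C(G)$ with
$$d\le CL.\tag{5}$$
If $d\ge2C$, this gives $\hat h(F)\ge1/(2C)$.

Suppose $d<2C$. By Northcott's theorem, only finitely many algebraic numbers $\mu\neq0$ have degree at most $4C$ and height at most $1$. Lemma 1 gives $g\in F^{\le m}$, with $m$ bounded, such that $\sigma_1(\operatorname{tr}s(g))$ is none of the corresponding numbers $\mu+\mu^{-1}$. Then $1<h(\mu(g))\le2m\hat h(F)$. This proves the first half of (1).

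**The field discriminant.** Since $|N(P)|\geq1$, some embedding $\sigma$ has $|\sigma(P)|\ge1$. By Lemma 2 there is $z\in\{x,y,xy,[x,y]\}$ such that
$$t=(\operatorname{tr}z)^2\quad\text{satisfies}\quad\sigma(t)\notin[0,4].$$
Thus $\sigma$ is one of the $\sigma_i$, and $\sigma(t)\neq\tau(t)$ for every compact $\tau$. By the choice of $x,y$, the same holds for all other $\tau\ne\sigma$. Hence $k=\mathbb Q(t)$.

Let $f$ be the minimal polynomial of $t$. At most $2nd$ ordered pairs of embeddings involve some $\sigma_i$. So (3) and (5) give
$$\Delta_k\le|N(f'(t))|=\prod_{\tau\ne\tau'}|\tau(t)-\tau'(t)|\le4^{d^2}e^{O(dL)}\le e^{O(dL)}.\tag{6}$$

## 4. The covolume

Let $\mathfrak D$ be the product of the primes of $k$ that ramify in $A$. The volume formula [Bo, §7.3] says that the image of $\mathcal O^1$ in $G$ has covolume
$$c(G)\,\frac{\zeta_k(2)}{(4\pi^2)^d}\,\Delta_k^{3/2}\prod_{\mathfrak p\mid\mathfrak D}(N\mathfrak p-1).\tag{7}$$
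Since $\zeta_k(2)\le\zeta(2)^d$, we obtain
$$\operatorname{covol}(\Gamma_1)\ll\Delta_k^{3/2}\cdot N\mathfrak D\cdot[\mathcal O^1:\Lambda].\tag{8}$$

Put $\gamma=\gamma(x,y)\ne0$. By (3) and (5), $|N\gamma|\le e^{O(L)}$. The Gram determinant of $1,x,y,xy$ for the form $\operatorname{tr}(uu')$ is $-\gamma^2$. (It suffices to check this identity for diagonal $x$.) The discriminant of $\mathcal O$ is $\mathfrak D^2$. This and Cramer's rule give
$$\mathfrak D\mid\gamma,\qquad \gamma^2\mathcal O\subset\mathfrak o+\mathfrak ox+\mathfrak oy+\mathfrak oxy.\tag{9}$$
In particular $N\mathfrak D\le e^{O(L)}$. By (6) and (8), it remains to show that
$$\log[\mathcal O^1:\Lambda]\ll dL.\tag{10}$$

**Maximal lattices and principal congruence subgroups.** In these cases there are an order $\mathcal E$ and a nonzero ideal $I\subset\mathfrak o$ with
$$\mathcal E^1\cap(1+I\mathcal E)\subset\Lambda\subset\mathfrak o+I\mathcal E .$$
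For a principal congruence subgroup, $I$ is the level. For a maximal lattice, take $\mathcal E=\mathfrak o[\Lambda]$ and $I=\mathfrak o$. Indeed, $\Gamma_1$ normalizes $\mathcal E^1$, so by maximality it contains the image of $\mathcal E^1$.

Now $\gamma=-\det(xy-yx)\in I$, so (9) gives $\gamma^3\mathcal O\subset I\mathcal E$. Hence $\Lambda$ contains the kernel of reduction of $\mathcal O^1$ modulo $\gamma^3$, and
$$[\mathcal O^1:\Lambda]\le|\mathcal O/\gamma^3\mathcal O|=|N\gamma|^{12}\le e^{O(L)}.$$
This proves the theorem for all the lattices $\Gamma_1$ treated by the argument of [BH]. ∎

## 5. Arbitrary congruence lattices

We now prove (10) in general. We keep $z,t,f$ from Section 3 and reuse the letters $x,y$.

Let $K_{\mathfrak p}=\mathcal O_{\mathfrak p}^1$, and let $U$ be the closure of $\Lambda$ in $K=\prod_{\mathfrak p}K_{\mathfrak p}$. The congruence hypothesis gives $\mathcal O^1\cap U=\Lambda$. So it suffices to bound $[K:U]$.

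We use three classical facts.

**(a)** A finite subgroup of $\mathrm{PGL}_2(\overline{\mathbb F}_p)$ preserves a point or a pair of points of $\mathbb P^1$, or has exponent dividing $60$, or is conjugate to $\mathrm{PSL}_2(\mathbb F_q)$ or $\mathrm{PGL}_2(\mathbb F_q)$ with $q\ge7$. This is Dickson's list; see [Fa, Theorems B, C]. In the last case we call the subgroup *large*.

**(b)** For $q,q'\ge7$, every isomorphism $\mathrm{PSL}_2(\mathbb F_q)\to \mathrm{PSL}_2(\mathbb F_{q'})$ is induced by a field isomorphism followed by a conjugation in $\mathrm{PGL}_2$ [Di, Ch. IV].

**(c)** Let $\mathfrak l$ be a $\mathbb Z_p$-Lie algebra, free of finite rank, with $[\mathfrak l,\mathfrak l]\subset p^2\mathfrak l$. The Campbell–Hausdorff series makes $\mathfrak l$ a pro-$p$ group, topologically generated by any $\mathbb Z_p$-basis. This is due to Lazard; see [DDMS, Theorem 9.8].

We also use Jørgensen's identity [Jø],
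$$\gamma(x,[x,y])=\gamma(x,y)\big(\gamma(x,y)-\beta(x)\big),$$
which can again be checked for diagonal $x$. Given a pair $x,y$, put
$$\gamma=\gamma(x,y),\quad \varepsilon=(\beta(x)-\gamma)(\operatorname{tr}x)^2,\quad c=[x,y],$$
$$u_0=[c,x],\quad u_{j+1}=[c,u_j],\quad \gamma_j=\operatorname{tr}u_j-2 .$$
Then $\beta(c)=\gamma(\gamma+4)$ and $\gamma_0=\gamma(\gamma-\beta(x))$, and the identity gives
$$\gamma_{j+1}=\gamma_j(\gamma_j-\beta(c)),\qquad\gamma_1=\varepsilon\gamma^2,\qquad\gamma_2=\varepsilon\gamma^3\big((\varepsilon-1)\gamma-4\big).\tag{11}$$

### The modulus δ

Let $\mathfrak g$ be the trace-zero part of $\mathcal O$, and let $B\subset\operatorname{End}_{\mathfrak o}\mathfrak g$ be the $\mathbb Z$-span of $\operatorname{Ad}\Lambda$. By Cayley–Hamilton, $Z=\operatorname{Ad}z$ satisfies $t(Z-1)=(Z+Z^{-1}+2)(Z-1)$. Since $f'(t)\mathfrak o\subset\mathbb Z[t]$, it follows that $f'(t)\mathfrak o\,(Z-1)\subset B$.

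Over $\mathbb C$, the operators $\operatorname{Ad}(g)(Z-1)\operatorname{Ad}(g')$ span a nonzero two-sided ideal of $M_3(\mathbb C)$, hence all of it. By Lemma 1 there are nine such operators $T_i$, with $g,g'$ short, for which $\delta_1=\det(\operatorname{tr}T_iT_j)\ne0$. Cramer's rule gives $\delta_1\operatorname{End}_{\mathfrak o}\mathfrak g\subset\sum\mathfrak oT_i$.

Lemma 1 also gives $x_0,y_0$, both $60$th powers of short elements, for which $\delta_2=\gamma_2(x_0,y_0)\neq0$. Put
$$\delta=f'(t)\,\delta_1\delta_2\operatorname{lcm}(1,2,\dots,9d).$$
Then
$$\delta\operatorname{End}_{\mathfrak o}\mathfrak g\subset B,\qquad\log|N\delta|\ll dL.\tag{12}$$
For the norm bound, note that $\delta_1,\delta_2$ are fixed integer polynomials in traces of short elements. Then use (3), (5), (6) and Chebyshev's bound $\log\operatorname{lcm}(1,\dots,9d)\ll d$.

For $\mathfrak p\nmid\mathfrak D$, let $\overline\Lambda_{\mathfrak p}$ be the image of $\Lambda$ in $\mathrm{PSL}_2(\mathfrak o/\mathfrak p)$. The divisibility in (9) holds for every pair in $\mathcal O^1$. Also, two $60$th powers in a finite subgroup that is not large have a common fixed point. Hence:
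$$\text{if }\mathfrak p\nmid\gamma(x_0,y_0),\text{ then }\mathfrak p\nmid\mathfrak D\text{ and }\overline\Lambda_{\mathfrak p}\text{ is large.}\tag{13}$$
Below, $p$ denotes the rational prime under $\mathfrak p$.

### Step 1. If 𝔭 ∤ δ, then U contains K_𝔭

This step follows Serre and Ribet [Se, Ri]. Here $p\ge11$, the prime $\mathfrak p$ is unramified over $\mathbb Q$, and $t$ generates $\mathfrak o/\mathfrak p$. By (13), $\overline\Lambda_{\mathfrak p}$ is large. Its field $\mathbb F_q$ contains $t\bmod\mathfrak p$, so $\overline\Lambda_{\mathfrak p}$ is the whole simple group $S=\mathrm{PSL}_2(\mathfrak o/\mathfrak p)$.

We claim that for $\mathfrak q\ne\mathfrak p$ the kernel of $U\to K_{\mathfrak q}$ maps onto $S$. Otherwise $U\to S$ factors through the image of $U$ in $K_{\mathfrak q}$. The group $K_{\mathfrak q}$ is prosolvable if $\mathfrak q\mid\mathfrak D$, so $\mathfrak q\nmid\mathfrak D$. The kernel of reduction modulo $\mathfrak q$ is also prosolvable, so $U\to S$ factors through $\overline\Lambda_{\mathfrak q}$.

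By (a) and (b), the map $\overline\Lambda_{\mathfrak q}\to S$ comes, up to conjugation, from a field isomorphism. This isomorphism takes $t\bmod\mathfrak q$ to $t\bmod\mathfrak p$. Thus $f'(t)\mathfrak q\subset\mathfrak q\cap\mathbb Z[t]\subset\mathfrak p$, which is false. This proves the claim.

If two normal subgroups of $U$ map onto $S$, so does their commutator, and hence so does their intersection. By compactness, $U\cap K_{\mathfrak p}$ maps onto $S$.

So for every nilpotent $X\in M_2(\mathfrak o/\mathfrak p)$, the group $U\cap K_{\mathfrak p}$ contains a lift $u$ of $1+X$. Since $p\geq5$, we have $u^{p^j}\equiv1+p^jX \pmod{p^{j+1}}$. The matrices $1+X$ generate $\mathrm{SL}_2(\mathfrak o/\mathfrak p)$, and the $X$ generate $\mathfrak{sl}_2(\mathfrak o/\mathfrak p)$ additively. Hence $U\cap K_{\mathfrak p}=K_{\mathfrak p}$.

### Step 2. An element at a prime 𝔭 | δ

Let $v$ be the valuation with $v(\mathfrak p)=1$, and put $e=v(p)$. For $X\in\mathcal O_{\mathfrak p}$, let $v(X)=\sup\{j:X\in\mathfrak p^j\mathcal O_{\mathfrak p}\}$. Since $f'(t)$ lies in the different,
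$$e\le v(f'(t))+1\le2v(\delta).$$

**Claim.** *There is $u\in\Lambda$ with $v(\operatorname{tr}u-2)>2e$ and $v(u-u^{-1})\le6v(\delta)$.*

Consider a pair $x,y\in\Lambda$ with $v(\gamma)>0$. By (11), the $v(\gamma_j)$ increase strictly while they are finite. Let $j\ge1$ be the least index with $v(\gamma_j)>2e$. Since $\det(u_j-u_j^{-1})=-\gamma_j(\gamma_j+4)$, we have $2v(u_j-u_j^{-1})\le v(\gamma_j)+2e$. So $u=u_j$ works provided that
$$v(\gamma_j)\le\max(4e,v(\delta)).\tag{14}$$

If $j\ge2$, then $v(\gamma)\le e$, and so $v(\gamma+4)\le v(\gamma)$. If $j\ge3$, it follows that
$$v(\beta(c))\le2v(\gamma)\le v(\gamma_1)<v(\gamma_{j-1})\le2e.$$
Then $v(\gamma_j)=v(\gamma_{j-1})+v(\beta(c))\le4e$, which gives (14). It remains to choose the pair and handle $j\le2$.

*Case 1: $\mathfrak p\mid\gamma(x_0,y_0)$.* Take the pair $x_0,y_0$. For $j\le2$ we have $\gamma_j\mid\delta$, so (14) holds.

*Case 2: $\mathfrak p\nmid\gamma(x_0,y_0)$.* By (13), we can take $x,y$ reducing, up to sign and simultaneous conjugation, to
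$$\begin{pmatrix}\omega&0\\0&\omega^{-1}\end{pmatrix},\qquad\begin{pmatrix}1&1\\0&1\end{pmatrix},$$
where $\omega$ generates $\mathbb F_q^\times$ and $q\ge7$. Then $c$ reduces to a nontrivial unipotent matrix, so $v(\gamma)>0$ and $v(c-1)=0$.

If $v(\gamma)>2e$, then $u=c$ satisfies the Claim, because $c-c^{-1}=2(c-1)-\gamma$.

Suppose $v(\gamma)\le2e$. The residue of $\varepsilon$ is $(\omega^2-\omega^{-2})^2$. It is nonzero, and for $p=2$ it differs from $1$, because $\omega^3\neq1$. So (11) gives $v(\gamma_1)=2v(\gamma)\le4e$. If $j=2$, it gives $v(\gamma_2)\le4v(\gamma)\le4e$. Thus (14) holds, and the Claim is proved.

### Step 3. A congruence subgroup at 𝔭 | δ

We show that the closure of $\Lambda$ in $\prod_{\mathfrak q\mid p}K_{\mathfrak q}$ contains
$$R_{\mathfrak p}=K_{\mathfrak p}\cap(1+\delta^{12}\mathcal O_{\mathfrak p}).$$

Let $\Lambda_0$ be the kernel of $\Lambda\to(\mathcal O/p^2\mathcal O)^\times\times(B/p^2B)^\times$. Let $\mathfrak l\subset p^2\mathfrak g\otimes\mathbb Z_p$ be the $\mathbb Z_p$-span of $\log\Lambda_0$. It is a $B$-module, since $\Lambda_0$ is normal in $\Lambda$. For $g\in\Lambda_0$ we have $\operatorname{ad}\log g=\log\operatorname{Ad}g\in p^2B\otimes\mathbb Z_p$. Hence $[\mathfrak l,\mathfrak l]\subset p^2\mathfrak l$. The set $\log\Lambda_0$ contains a basis of $\mathfrak l$, so by (c) the closure of $\Lambda$ contains $\exp\mathfrak l$.

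Take $u$ from Step 2, and let $m$ be its order modulo $\Lambda_0$. The $\mathbb F_p$-algebras $\mathcal O/p\mathcal O$ and $B/pB$ have dimension at most $9d$, so their unipotent elements have order less than $9dp$. The $p$-part of $m$ is therefore less than $9dp^2$. By the definition of $\delta$,
$$v(m)\le2e+v(\delta)\le5v(\delta).$$

Let $\lambda$ be an eigenvalue of $u$ over $k_{\mathfrak p}$. The $\mathfrak p$-component of $\log u^m\in\mathfrak l$ is
$$X=m\,\frac{\log\lambda}{\lambda-\lambda^{-1}}\,(u-u^{-1}),$$
where the fraction means $1/2$ if $\lambda=1$. Since $v(\lambda-1)>e$, we have $v(\log\lambda)=v(\lambda-1)$. So the fraction has valuation at most $0$, and $v(X)\le11v(\delta)$. By (12),
$$\mathfrak l\supset\delta\operatorname{End}_{\mathfrak o_{\mathfrak p}}(\mathfrak g_{\mathfrak p})X\supset\delta^{12}\mathfrak g_{\mathfrak p}.$$
Finally, $\exp(\delta^{12}\mathfrak g_{\mathfrak p})=R_{\mathfrak p}$.

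### Step 4. The index

Let $H$ be the image of $U$ in $K'=\prod_{\mathfrak p\mid\delta}K_{\mathfrak p}$. By Step 1, $[K:U]=[K':H]$.

The normal subgroup $R=\prod_{\mathfrak p\mid\delta}R_{\mathfrak p}$ of $K'$ has index $i\le|N\delta|^{48}$. Grouping its factors by rational primes, write $R=\prod_pR_p$ with $R_p$ pro-$p$. Then $H\cap R=\prod_p(H\cap R_p)$.

By Step 3, the projection of $H$ to the factors above $p$ contains $R_p$. The projection of $H\cap R$ is $H\cap R_p$, and its index in the projection of $H$ divides $i$. So $[R_p:H\cap R_p]$ is a power of $p$ dividing $i$. Multiplying over $p$ gives $[R:H\cap R]\le i$. Therefore
$$[\mathcal O^1:\Lambda]\le[K':H]\le i^2\le|N\delta|^{96}.$$
With (12), this proves (10) and completes the proof of the theorem. ∎

## 6. The exponent 2 is optimal

Question 1.7 of [BH] asks whether $d^2$ can be replaced by $d$. It cannot.

**Proposition.** *Let $G=\mathrm{PGL}_2(\mathbb R)$. For every $d\ge2$ there are $F$ and $\Gamma=\Gamma_1$ as in the theorem, with $[k:\mathbb Q]=d$ and*
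$$\hat h(F)\ll \frac{\log\operatorname{covol}(\Gamma_1)}{d^2}.$$

*Proof.* For a large prime $p$, consider the Eisenstein polynomial
$$T^d-p\prod_{j=1}^{d-1}(jT-1).$$
As $p\to\infty$, it has $d-1$ real roots tending to $1,\frac12,\dots,\frac1{d-1}$, and one real root $t\sim(d-1)!\,p$. So $k=\mathbb Q(t)$ is totally real and $h(t)=(\log p+O_d(1))/d$. Since $p$ is totally ramified in $k$, we have $p^{d-1}\mid\Delta_k$.

Take $x,y\in\mathrm{SL}_2(\mathbb C)$ with $\operatorname{tr}x=\operatorname{tr}y=\operatorname{tr}xy=t$. The quaternion algebra $A=k[x,y]$ has anticommuting generators $\mathbf i=x-x^{-1}$ and $\mathbf j=xy-yx$, with
$$\mathbf i^2=t^2-4,\qquad \mathbf j^2=\gamma(x,y)=-(t-2)^2(t+1).$$
So $A$ splits at the real place where $t$ is large, and ramifies at the other real places.

Let $\mathcal O$ be a maximal order containing the order $\mathfrak o[x,y]$. Let $\Gamma_1$ and $F$ be the images in $G$ of $\mathcal O^1$ and $\{x,y\}$. The elements $x,y$ are hyperbolic and have no common fixed point, so $\langle F\rangle$ is Zariski dense.

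In the basis $\mathbf i,\mathbf j,\mathbf{ij}$, the entries of $\operatorname{Ad}x$ and $\operatorname{Ad}y$ are rational functions of $t$ that do not depend on $d$ or $p$. Hence $\hat h(F)\ll1+h(t)\ll(\log p)/d$ for large $p$. On the other hand, (7) gives
$$\log\operatorname{covol}(\Gamma_1)\ge\tfrac32(d-1)\log p-O(d)\gg d\log p .$$
Comparing the two bounds proves the proposition. ∎

## References

- [BH] M. Belolipetsky, S. Hurtado, *A strong height gap theorem for PGL₂*, arXiv:2507.22266.
- [Bo] A. Borel, *Commensurability classes and volumes of hyperbolic 3-manifolds*, Ann. Scuola Norm. Sup. Pisa 8 (1981), 1–33.
- [Br] E. Breuillard, *A height gap theorem for finite subsets of $GL_d(\overline{\mathbb Q})$ and nonamenable subgroups*, Ann. of Math. 174 (2011), 1057–1110.
- [CHL] L. Chen, S. Hurtado, H. Lee, *A height gap in $GL_d(\overline{\mathbb Q})$ and almost laws*, arXiv:2110.15404.
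- [DDMS] J. Dixon, M. du Sautoy, A. Mann, D. Segal, *Analytic pro-p groups*, 2nd ed., Cambridge University Press, 1999.
- [Di] J. Dieudonné, *La géométrie des groupes classiques*, Springer, 1955.
- [EMO] A. Eskin, S. Mozes, H. Oh, *On uniform exponential growth for linear groups*, Invent. Math. 160 (2005), 1–30.
- [Fa] X. Faber, *Finite p-irregular subgroups of PGL₂(k)*, arXiv:1112.1999.
- [GMMR] F. Gehring, C. Maclachlan, G. Martin, A. Reid, *Arithmeticity, discreteness and volume*, arXiv:math/9504208.
- [Jø] T. Jørgensen, *On discrete groups of Möbius transformations*, Amer. J. Math. 98 (1976), 739–749.
- [MM] C. Maclachlan, G. Martin, *The (p,q)-arithmetic hyperbolic lattices; p,q ≥ 6*, arXiv:1502.05453.
- [MR] C. Maclachlan, A. Reid, *The arithmetic of hyperbolic 3-manifolds*, Springer, 2003.
- [Ri] K. Ribet, *On ℓ-adic representations attached to modular forms*, Invent. Math. 28 (1975), 245–275.
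- [Se] J.-P. Serre, *Abelian ℓ-adic representations and elliptic curves*, Benjamin, 1968, Ch. IV.
- [Th] A. Thom, *Convergent sequences in discrete groups*, Canad. Math. Bull. 56 (2013), 424–433.
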